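\documentclass[english,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Nuclear shadowing in DDVCS at arbitrary coherence length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the color dipole model for coherent double deeply virtual Compton scattering on nuclei exactly, for any coherence length, a general density profile and a general saturating dipole cross section. In the Bjorken limit all orders of multiple scattering sum to the average of a single logarithm, with a proven power bound on the remainder. This gives the shadowing correction to the sea quark GPD for any ratio $x/\xi$. We also determine the error of the oscillator approximation.
\end{abstract}

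\maketitle

\section{Introduction}

Double deeply virtual Compton scattering (DDVCS), $\gamma^*+A\to\gamma^*+A\to\bar ll+A$, has two hard scales, the initial virtuality $Q^2$ and the dilepton mass $M$. Varying their ratio probes generalized parton distributions (GPDs) away from the line $x=\xi$ \cite{GV,BM}, and measurements on the proton have been proposed \cite{CLAS}. On a nucleus the amplitude is shadowed at small $x$. Each photon has its own coherence length, and the onset of shadowing depends on both.

Kopeliovich, Schmidt and Siddikov \cite{KSS} evaluated nuclear DDVCS numerically with the light-cone Green function method \cite{KRT,Zakharov}. At finite coherence length they replaced the dipole cross section by $Cr^2$, which gives a harmonic oscillator, and kept a longitudinal phase that depends on $Q^2$ only. For realistic cross sections the Green function has been computed numerically in deep inelastic scattering (DIS) \cite{Nemchik,KN}.

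Other approaches treat parts of the problem. The leading twist theory of shadowing \cite{GGS,FGS} builds nuclear GPDs from a model of nonforward double scattering and describes further rescatterings by effective cross sections. Shock wave calculations \cite{HXY,Kovchegov} contain all rescatterings but take the target to be infinitely thin. Boussarie and Mehtar-Tani \cite{BMT} wrote the amplitude for an extended gluon field in operator form and expanded it around straight trajectories. Recently the nuclear-enhanced power corrections were resummed \cite{Terry}, with the leading twist nuclear GPD as an input. To our knowledge, its shadowing correction has not been derived to all orders at finite coherence length and nonzero skewness.

In this paper we obtain it in the dipole model. We first solve the model at all twists, Eq.~(\ref{exact}). We then prove that in the Bjorken limit the whole shadowing correction is the Fourier transform of one explicit function, Eqs.~(\ref{main}) and (\ref{S}). This is our main result, and it holds for a timelike final photon without smearing in $M$. It gives the GPD correction (\ref{GPD}), a two-sided bound (\ref{oscbound}) on the error of the oscillator approximation, and the nuclear ratio (\ref{ratio}).

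Several tools come from the theory of radiation in matter. The point source form of the amplitude is due to Zakharov \cite{Zakharov}, and sums over individual momentum transfers were used in \cite{BDMPS}. Rodr\'{\i}guez Calvo \cite{Calvo} recently wrote medium-induced gluon radiation as a Poisson average over Gaussian scattering centers. The effective mass that appears below is the analogue of the mass shift in a plane wave \cite{Kibble}.

Section~\ref{sec:model} defines the model and gives the nucleon amplitude. Section~\ref{sec:frozen} treats the frozen limit, and Section~\ref{sec:exact} solves the model at finite coherence length. In Section~\ref{sec:LT} we take the Bjorken limit, and in Section~\ref{sec:osc} we compare with the oscillator. Section~\ref{sec:results} contains the cross section ratio and the conclusions.

\section{Color dipole model}
\label{sec:model}

We work in the target rest frame, where the photon has energy $\nu$. We consider one flavor with charge $e_q$ and mass $m\ge0$, since the amplitudes of different flavors add. The normalization is $d\sigma/dt=|\A|^2/16\pi$, with the overall factor $i$ removed. We define
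\begin{equation}
\kappa_1=\frac{Q^2}{2\nu}=m_Nx_B,\qquad \kappa_2=\frac{M^2}{2\nu},\qquad \mu=\nu\alpha(1-\alpha),
\end{equation}
where $\alpha$ is the momentum fraction of the quark. The coherence lengths of the two photons are of order $1/\kappa_1$ and $1/\kappa_2$. The Bjorken limit is $\nu\to\infty$ at fixed $\kappa_{1,2}>0$.

The products of the perturbative wave functions for transverse and longitudinal photons are
\begin{equation}
(\bar\Psi_f\Psi_{in})_T=\N\left[P\,\nabla\phi_2\cdot\nabla\phi_1+m^2\phi_2\phi_1\right],\qquad
(\bar\Psi_f\Psi_{in})_L=4\N QM\alpha^2(1-\alpha)^2\phi_2\phi_1,
\label{wf}
\end{equation}
up to a constant phase in the second. Here $\N=2N_c\alpha_{em}e_q^2$, $P=\alpha^2+(1-\alpha)^2$ and $\phi_j=K_0(\epsilon_jr)/2\pi$, with
\[
\epsilon_1^2=m^2+2\mu\kappa_1,\qquad \epsilon_2^2=m^2-2\mu\kappa_2 .
\]
The timelike photon is reached by analytic continuation \cite{MW,SSS}. All amplitudes are understood as boundary values from the domain
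\begin{equation}
\mathrm{Im}\,\kappa_1<0<\mathrm{Im}\,\kappa_2,
\label{domain}
\end{equation}
in which both $\phi_j$ decay exponentially.

The dipole cross section is
\begin{equation}
\sigma(r)=\int dW(\vec k)\left(1-e^{i\vec k\cdot\vec r}\right),\qquad \int dW\,(1+k^5)<\infty .
\label{sigma}
\end{equation}
The positive isotropic measure $dW\propto\alpha_s\mathcal F(x,k)\,d^2k/k^4$ is given by the unintegrated gluon density $\mathcal F$ and is otherwise arbitrary. It depends on the kinematics only through $x$, so it is fixed in the Bjorken limit. We will need
\[
\sigma_0=\int dW,\qquad C=\frac14\int dW\,k^2,\qquad \ln k_*^2=\frac1{4C}\int dW\,k^2\ln k^2 .
\]
At small sizes $\sigma\approx Cr^2$. The Golec-Biernat--W\"usthoff (GBW) form \cite{GBW} used in \cite{KSS}, $\sigma=\sigma_0(1-e^{-r^2/R_0^2})$, corresponds to a Gaussian $W$ with mean square $k_0^2=4/R_0^2$. In that case $k_*^2=k_0^2e^{1-\gamma_E}$.

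For the nuclear ratio we will need the transverse nucleon amplitude $\A_N=\int d\alpha\,d^2r\,\sigma\,(\bar\Psi_f\Psi_{in})_T$ at $m=0$. Combining the two denominators in momentum space with a Feynman parameter $u$ gives
\begin{equation}
\A_N=\frac{\N}{4\pi}\int dW\int_0^1d\alpha\,P\int_0^1du
\left[\ln\left(1+\frac{k^2}{\alpha(1-\alpha)D}\right)+\frac{k^2}{\alpha(1-\alpha)D+k^2}\right],
\qquad D=\frac{Q^2}{1-u}-\frac{M^2}{u}.
\label{AN}
\end{equation}
In the lower half of the disc $|u-\frac12|\le\frac12$ one has $\mathrm{Im}\,D<0$. We may therefore move the $u$ contour to the semicircle $u/(1-u)=-i(M/Q)e^\theta$. On it $D=Q^2-M^2-2iQM\cosh\theta$, which stays away from zero and from the negative axis. Uniformly on this contour,
\[
\int_0^1\frac{P\,d\alpha}{\alpha(1-\alpha)D+k^2}=\frac2D\left[\ln\frac D{k^2}-1\right]
+O\!\left(\frac{k^2}{|D|^2}\Bigl(1+\Bigl|\ln\frac{|D|}{k^2}\Bigr|\Bigr)\right).
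\]
The logarithmic term in (\ref{AN}) is the integral of this expression over $k^2$. At large $Q$ and fixed $M/Q$ we obtain
\begin{equation}
\A_N=\frac{4\N C}{\pi}\,fL+O\!\left(\frac{\ln Q^2}{Q^4}\right),\qquad
L=\frac1f\int_0^1\frac{du}{D}\left[\ln\frac{D}{k_*^2}-\frac12\right],
\label{ANLT}
\end{equation}
where
\begin{equation}
f=\int_0^1\frac{du}{D}=\frac{Q^4-M^4+2Q^2M^2\left[\ln(Q^2/M^2)+i\pi\right]}{2(Q^2+M^2)^3}.
\label{f}
\end{equation}
For DIS, $M^2=-Q^2$, this gives $L=\ln(Q^2/k_*^2)+7/6$, in agreement with the twist-two term of the GBW model \cite{BGP}.

\section{Shadowing of frozen dipoles}
\label{sec:frozen}

We assume that the nuclear density $\rho(b,z)$ is bounded and vanishes outside some radius. The impact parameter $b$ is usually omitted, and $T=\int\rho\,dz$. As usual, we neglect correlations between nucleons, the real part of the dipole amplitude, and the sizes of the dipole and nucleon compared with the nucleus. The amplitude at transverse momentum transfer $\vec\Delta$ is $\int d^2b\,e^{i\vec\Delta\cdot\vec b}\A(b)$.

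Consider $N$ transverse kicks $\vec k_i$ at ordered points $\zeta_i$ of an interval $(z_1,z_2)$. For a function $g$ of these kicks we define the Poisson average
\begin{equation}
\langle g\rangle=e^{-n}\sum_{N=0}^\infty\ \int\limits_{z_1<\zeta_1<\dots<\zeta_N<z_2}\ \prod_{i=1}^N\left[\tfrac12\rho(\zeta_i)\,d\zeta_i\,dW(\vec k_i)\right]g,
\qquad n=\frac{\sigma_0}2\int_{z_1}^{z_2}\rho\,dz .
\label{avg}
\end{equation}
We put $\vec K=\sum\vec k_i$ and $\K=\sum|\vec k_i|$. By (\ref{sigma}), $\langle\K^5\rangle$ is finite.

When both coherence lengths far exceed the nuclear radius, $\A(b)$ follows from $\A_N$ by the replacement $\sigma\to2(1-e^{-\sigma T/2})$. If the interval covers the nucleus, this equals $2\langle1-e^{i\vec K\cdot\vec r}\rangle$. So $W$ is replaced by twice the distribution of $\vec K$, as is known from DIS \cite{Mueller,NSZZ}. Since $\langle K^2\rangle=2CT$, Eq.~(\ref{ANLT}) gives for $m=0$
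\begin{equation}
\A_T(b)=\frac{4\N C}{\pi}\,Tf\,(L-\ell_0)+O\!\left(\frac{\ln Q^2}{Q^4}\right),\qquad
\ell_0=\frac{\langle K^2\ln(K^2/k_*^2)\rangle}{\langle K^2\rangle}.
\label{frozen}
\end{equation}
For the GBW form, $\vec K$ at fixed $N$ is Gaussian with mean square $Nk_0^2$. Then $\ell_0=\langle N\ln N\rangle/n=\langle\ln(1+N)\rangle$.

\section{Exact solution at finite coherence length}
\label{sec:exact}

At finite coherence length the pair evolves according to \cite{KRT,Zakharov}
\begin{equation}
i\,\partial_{z_2}U(z_2,z_1)=\left[\frac{p^2+m^2}{2\mu}-\frac i2\rho(z_2)\sigma(r)\right]U(z_2,z_1),\qquad U(z_1,z_1)=1,
\label{schr}
\end{equation}
where $\vec p=-i\nabla$. Since $\sigma\ge0$, we have $\|U\|\le1$. The amplitude is
\begin{equation}
\A(b)=\int_0^1 d\alpha\Biggl[\int dz\,\rho(z)\,e^{i(\kappa_1+\kappa_2)z}(\Psi_f|\sigma|\Psi_{in})
-\frac12\int\limits_{z_1<z_2}\!\! dz_1dz_2\,\rho(z_1)\rho(z_2)\,e^{i\kappa_1z_1+i\kappa_2z_2}(\Psi_f|\sigma U\sigma|\Psi_{in})\Biggr].
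\label{model}
\end{equation}
The brackets denote integration with (\ref{wf}), without complex conjugation. The phases are the plane waves of the two photons, whose longitudinal momenta are $\nu+\kappa_1$ and $\nu-\kappa_2$. For $\kappa_2=-\kappa_1$ the real part of (\ref{model}) is the DIS cross section of \cite{KRT}. The second term is the shadowing correction $\delta\A(b)$.

We first move the photon vertices to $r=0$. Let $U_0$ be the free evolution operator and $v=\rho\sigma/2$. Iterating the integral form of (\ref{schr}) gives
\[
U-U_0=-\int d\zeta\,U_0\,v(\zeta)\,U_0+\int\limits_{\zeta<\zeta'}d\zeta\,d\zeta'\,U_0\,v(\zeta')\,U\,v(\zeta)\,U_0 .
\]
We multiply by $e^{i\kappa_1z_1+i\kappa_2z_2}$ and integrate over $z_1<z_2$. In the domain (\ref{domain}) the integrals converge absolutely, because $U=U_0$ unless the interval meets the nucleus. The outer factors $U_0$ turn into $-2i\mu/(p^2+\epsilon_j^2)$, and $(p^2+\epsilon_j^2)^{-1}$ acting on the state $|0)=\delta^2(\vec r)$ is $\phi_j$. Hence the square bracket in (\ref{model}), taken between $\phi_2$ and $\phi_1$, equals
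\begin{equation}
\frac1{2\mu^2}\int\limits_{z_1<z_2}dz_1dz_2\,e^{i\kappa_1z_1+i\kappa_2z_2}\,(0|U-U_0|0).
\label{point}
\end{equation}
For the structure $\nabla\phi_2\cdot\nabla\phi_1$ the matrix element is $(0|\vec p\cdot(U-U_0)\,\vec p\,|0)$.

Next we expand $U$ in the bounded operator $\frac12\rho\int dW e^{i\vec k\cdot\vec r}$. The series converges in norm and has the weights (\ref{avg}),
\begin{equation}
U(z_2,z_1)=\left\langle U_0(z_2,\zeta_N)\,e^{i\vec k_N\cdot\vec r}\cdots e^{i\vec k_1\cdot\vec r}\,U_0(\zeta_1,z_1)\right\rangle .
\label{kicks}
\end{equation}
In each term the momentum is a step function of $z$ with jumps $\vec k_i$. Put $\tau=z_2-z_1$ and $u_i=(\zeta_i-z_1)/\tau$, and let $\vec p$ be the mean momentum on the interval. The initial and final momenta are then $\vec p+\vec p_1$ and $\vec p+\vec p_2$, where
\[
\vec p_1=-\sum_i(1-u_i)\vec k_i,\qquad \vec p_2=\sum_iu_i\vec k_i .
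\]
The mean square momentum is $p^2+V$. The variance $V$ and the product $Z=\vec p_1\cdot\vec p_2$ are the only functions of the kicks that we need:
\begin{equation}
V=\sum_{ij}\Gamma_{ij}\,\vec k_i\cdot\vec k_j,\qquad \Gamma_{ij}=\min(u_i,u_j)-u_iu_j,\qquad
Z=-\sum_{ij}(1-u_i)u_j\,\vec k_i\cdot\vec k_j .
\label{VZ}
\end{equation}
With $s=i\tau/2\mu$ the accumulated phase is $e^{-s(p^2+m^2+V)}$, so the medium shifts $m^2$ to $m^2+V$. The Gaussian integral over $\vec p$ gives
\begin{equation}
(0|U|0)=\frac{e^{-sm^2}}{4\pi s}\left\langle e^{-sV}\right\rangle,\qquad
(0|\vec p\cdot U\vec p\,|0)=\frac{e^{-sm^2}}{4\pi s^2}\left\langle(1+sZ)\,e^{-sV}\right\rangle .
\label{me}
\end{equation}

To justify the point sources, replace $|0)$ by $e^{-\eta p^2}|0)$. The bracket in (\ref{model}) is recovered as $\eta\to0$, because $\sigma\le\min(Cr^2,2\sigma_0)$ and the functions $\phi_j$ and $r\nabla\phi_j$ converge in $L^2$. In the Gaussian integral the coefficient of $p^2$ becomes $s'=s+2\eta$, and the center moves by $O(\K)$. The exponent acquires the term $-\eta(p_1^2+p_2^2)+\eta^2(\vec p_1+\vec p_2)^2/s'$, which is $O(|s'|\K^2)$ and has nonpositive real part. At fixed $\mu$, both matrix elements thus differ from their vacuum values by $O(\langle\K^2\rangle(1+1/\tau))$, uniformly in $\eta$. This is bounded, since $\langle\K^2\rangle=O(\tau)$ at small $\tau$, and dominated convergence applies to (\ref{point}).

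Collecting the factors, we obtain the exact amplitudes
\begin{equation}
\A_{T,L}(b)=\frac{\N}{4\pi i\nu}\int_0^1\frac{d\alpha}{\alpha(1-\alpha)}\int\limits_{z_1<z_2}\frac{dz_1dz_2}{\tau}\,
e^{i\kappa_1z_1+i\kappa_2z_2-sm^2}\,\langle G_{T,L}\rangle,
\label{exact}
\end{equation}
\[
G_T=P\,\frac{(1+sZ)e^{-sV}-1}{s}+m^2\left(e^{-sV}-1\right),\qquad
G_L=4QM\alpha^2(1-\alpha)^2\left(e^{-sV}-1\right).
\]
The first term of (\ref{model}) is the part linear in $\rho$. Therefore $\delta\A$ is given by the same formula with the subtracted average
\begin{equation}
\sub{g}=\langle g\rangle-\frac12\int_{z_1}^{z_2}d\zeta\,\rho(\zeta)\int dW\,g\big|_{N=1}.
\end{equation}

For the GBW form the integrals over the kicks are Gaussian too (compare \cite{Calvo}). At fixed positions the mean of $e^{-sV}$ is $1/\mathcal D$, where $\mathcal D=\det(1+sk_0^2\Gamma)$. With $\bar u_i=1-u_i$, the mean of $(1+sZ)e^{-sV}$ is
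\[
\frac{1-sk_0^2\,\bar u^T(1+sk_0^2\Gamma)^{-1}u}{\mathcal D}
=\frac{\det\left[1+sk_0^2(\Gamma-u\bar u^T)\right]}{\mathcal D^2}=\frac1{\mathcal D^2}.
\]
The last step holds because the matrix $\Gamma_{ij}-u_i\bar u_j=\min(u_i,u_j)-u_i$ is strictly triangular. Thus
\begin{equation}
G_T\to P\,\frac{\mathcal D^{-2}-1}{s}+m^2\left(\mathcal D^{-1}-1\right),\qquad
G_L\to4QM\alpha^2(1-\alpha)^2\left(\mathcal D^{-1}-1\right),
\label{gbw}
\end{equation}
and only the average over the positions remains.

\section{Leading twist shadowing}
\label{sec:LT}

Leading twist shadowing is expected to come from aligned jet configurations \cite{KP}, for which $\mu$ stays finite as $\nu\to\infty$. We now prove this to all orders and sum their contribution. Write
\begin{equation}
\delta\A_T=\N\int_0^1d\alpha\left[P\,\Phi_v+m^2\Phi_s\right],\qquad
\delta\A_L=4\N QM\int_0^1d\alpha\,\alpha^2(1-\alpha)^2\,\Phi_s,
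\label{Phi}
\end{equation}
where $\Phi_v$ and $\Phi_s$ correspond to $\nabla\phi_2\cdot\nabla\phi_1$ and $\phi_2\phi_1$. At fixed $\kappa_j$ they depend on $\alpha$ and $\nu$ only through $\mu$. With $c_j=\epsilon_j^2/\mu$, the estimate we need is
\begin{equation}
|\Phi_v|+(m^2+\mu)|\Phi_s|\ \lesssim\ \left(1+\ln_+\frac1{|c_2|}\right)\min\left(\mu^{-1/2},\mu^{-2}\right).
\label{bound}
\end{equation}
Here $\ln_+=\max(\ln,0)$, and masses are measured in a fixed unit. The sign $\lesssim$ hides a constant independent of $\mu$ and $b$. This constant stays bounded as $\kappa_{1,2}$ approach given positive values from the domain (\ref{domain}).

To prove (\ref{bound}), set $\vec p=\sqrt\mu\,\vec y$. Then $\Phi_v$ and $(m^2+\mu)\Phi_s$ are integrals, over a bounded range of $z_1$ and $z_2$ and with a bounded weight, of
\begin{equation}
\int d^2y\,(\sigma g_2)\cdot U\sigma g_1,\qquad
g_j=\frac{\vec y}{y^2+c_j}\quad\text{or}\quad g_j=\frac{(1+m^2/\mu)^{1/2}}{y^2+c_j},
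\label{scaled}
\end{equation}
respectively. By isotropy $\sigma$ acts as a second difference,
\begin{equation}
(\sigma g)(\vec y)=\int dW\left[g(\vec y)-\tfrac12g\bigl(\vec y+\vec k/\sqrt\mu\bigr)-\tfrac12g\bigl(\vec y-\vec k/\sqrt\mu\bigr)\right].
\label{diff}
\end{equation}
The difficulty is the pole of $g_2$, which reaches real $y$ for a timelike photon. We isolate it with a smooth radial function $\chi$ of compact support, equal to one for $y^2\le4|\kappa_2|+1$.

Both $g=g_1$ and $g=(1-\chi)g_2$ satisfy $|\partial^ng|\lesssim(1+y)^{-1-n}$. For $\mu\ge1$, Taylor's formula in (\ref{diff}) gives $\|\sigma g\|_2\lesssim1/\mu$. For $\mu\le1$ we use
\[
\int d^2y\,|g(\vec y+\vec a)-g(\vec y)|^2\lesssim\ln(2+a)\lesssim1+a,
\]
which follows by splitting the integral at $y=2a+1$. It gives $\|\sigma g\|_2\lesssim\mu^{-1/4}$. Since $\|U\|\le1$, the Schwarz inequality proves (\ref{bound}) for the part $(1-\chi)g_2$.

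The remaining part of (\ref{scaled}) is $\int d^2y\,\chi g_2\cdot\sigma h$, where $h=U\sigma g_1$. By (\ref{kicks}), $h(\vec y)$ is the average of $(\sigma g_1)(\vec y-\vec K/\sqrt\mu)$ times a pure phase. The phase is quadratic in $\vec y$, and its gradient is at most $\tau(y+\K/\sqrt\mu)$. Moreover, $\sigma g_1$ and its derivatives are $\lesssim\min(1,1/\mu)$. For $\mu\ge1$ it follows that
\[
|\partial^nh|\lesssim(1+y)^n/\mu,\qquad n\le3 .
\]
Applying (\ref{diff}) and using the fifth moment of $W$, we find $|\sigma h|+|\partial\sigma h|\lesssim\mu^{-2}$ on the support of $\chi$. For $\mu\le1$ we have $|h|\lesssim1$ and $|\partial h|\lesssim y+\mu^{-1/2}$, so the same quantity is $\lesssim\mu^{-1/2}$.

If $m^2/\mu\ge4|\kappa_2|+1$, then $\chi g_2$ is bounded and we are done. Otherwise the numerator of $g_2$ is bounded on the support of $\chi$. The angular integration then leaves $\int_0^\infty dw\,H(w)/(w+c_2)$, with $w=y^2$. Here $H$ has compact support and is H\"older continuous with exponent $1/2$, with norm $\lesssim\min(\mu^{-1/2},\mu^{-2})$. Such a Cauchy integral extends continuously to the cut for $c_2\ne0$, and it is bounded by a constant times this norm times $1+\ln_+(1/|c_2|)$ \cite{Musk}. This completes the proof of (\ref{bound}). The logarithm is singular only at the threshold $\mu=m^2/2\kappa_2$, where it is uniformly integrable. Hence the boundary values of (\ref{Phi}) exist and may be taken under the integral.

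We now change variables from $\alpha$ to $\mu$:
\[
\delta\A_T=\frac{2\N}{\nu}\int_0^{\nu/4}\frac{d\mu}{\sqrt{1-4\mu/\nu}}\left[\Bigl(1-\frac{2\mu}\nu\Bigr)\Phi_v+m^2\Phi_s\right].
\]
By (\ref{bound}), the region $\mu>\nu/8$ contributes $O(\nu^{-2})$. For $\mu<\nu/8$ the weights are $1+O(\mu/\nu)$, and replacing them by one costs $O(\nu^{-2}\ln\nu)$. In $\delta\A_L$ the weight of $\Phi_s$ is $4QM\mu^2/\nu^2=O(\mu^2/\nu)$, so the same estimate covers the whole integral. Therefore
\begin{equation}
\delta\A_T=\frac{2\N}\nu\int_0^\infty d\mu\,(\Phi_v+m^2\Phi_s)+O\!\left(\frac{\ln\nu}{\nu^2}\right),\qquad
\delta\A_L=O\!\left(\frac{\ln\nu}{\nu^2}\right).
\label{reduced}
\end{equation}

The integral over $\mu$ can be done for each configuration of kicks. Put $X=m^2+V$. From (\ref{point}) and (\ref{me}), in the domain (\ref{domain}),
\[
\Phi_v+m^2\Phi_s=\frac1{4\pi i\mu}\int\limits_{z_1<z_2}\frac{dz_1dz_2}\tau\,e^{i\kappa_1z_1+i\kappa_2z_2}\sub{\beta(s)},
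\qquad
\beta(s)=\Bigl(\frac1s+m^2\Bigr)\bigl(e^{-sX}-e^{-sm^2}\bigr)+Ze^{-sX}.
\]
We have $d\mu/\mu=-ds/s$, and differentiation shows that $\beta=-s\,d\Theta/ds$ with
\begin{equation}
\Theta(s)=\frac{e^{-sX}-e^{-sm^2}}s-(V-Z)\,E_1(sX),
\end{equation}
where $E_1$ is the exponential integral. For $\mathrm{Re}\,s\ge0$ this function vanishes at infinity. At small $s$,
\[
\Theta=-V+(V-Z)(\gamma_E+\ln s+\ln X)+o(1).
\]
The divergent term cancels in the subtracted average. Indeed, the terms with $i\ne j$ in (\ref{VZ}) average to zero by isotropy. The diagonal terms are sums over single kicks, so their averages are exactly linear in $\rho$. Thus $\sub V=\sub Z=0$, and only $(V-Z)\ln X$ survives.

It remains to justify removing the cutoffs on $\mu$ under the average and the $z$ integrals. Both $\Theta$ for $|s|\ge1$ and $\Theta-(V-Z)\ln s$ for $|s|\le1$ are bounded by a constant times $\K^2(1+|\ln X|)$. Let $d$ be the smallest gap between the points $0,u_1,\dots,u_N,1$. Keeping in the variance only the two intervals next to the largest kick, we find
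\[
\frac{d\,\K^2}{2N^2}\le X\le m^2+\K^2 .
\]
Since $\rho$ is bounded, $\ln d$ is integrable. The average of the majorant and its one-kick term are therefore $O(\tau)$ at small $\tau$ and $O(\ln\tau)$ at large $\tau$. Dominated convergence applies in the domain (\ref{domain}), also for $m=0$. The resulting identity extends to real $\kappa_j$ by (\ref{bound}).

We have proved our main result. In the Bjorken limit, for any $\kappa_{1,2}>0$ and $m\ge0$, and uniformly in $b$,
\begin{equation}
\delta\A_T(b)=\frac{\N}{2\pi i\nu}\,\hat S+O\!\left(\frac{\ln\nu}{\nu^2}\right),\qquad
\hat S=\int\limits_{z_1<z_2}\frac{dz_1dz_2}{z_2-z_1}\,e^{i\kappa_1z_1+i\kappa_2z_2}\,S(z_1,z_2).
\label{main}
\end{equation}
The integral is the boundary value from (\ref{domain}), and
\begin{equation}
S=\left\langle(V-Z)\ln(m^2+V)\right\rangle
-\int_{z_1}^{z_2}d\zeta\,\rho(\zeta)\int dW\,u\bar u\,k^2\ln\left(m^2+u\bar u\,k^2\right),
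\label{S}
\end{equation}
with $u=1-\bar u=(\zeta-z_1)/\tau$. The function $S$ is real and does not depend on the unit in the logarithms. For given $W$ it contains no photon variables.

As a check, take a thin nucleus at $z=0$. Then all $u_i$ equal $u=-z_1/\tau$, and $V=-Z=u\bar uK^2$. For $m=0$ this gives $S=4CT\ell_0\,u\bar u$ in the region $z_1<0<z_2$. Since $dz_1dz_2/\tau=d\tau\,du$, we get $\hat S=-8iCT\nu f\ell_0$. This reproduces the shadowing term in (\ref{frozen}), which was derived independently.

Equation (\ref{main}) has the form required by collinear factorization. Define the momentum fractions per nucleon $\xi=(\kappa_1+\kappa_2)/2m_N$ and $x_0=(\kappa_1-\kappa_2)/2m_N$. The phase in (\ref{main}) is $m_N\xi(z_1+z_2)-m_Nx_0\tau$, and for $\tau>0$
\[
e^{-im_Nx_0\tau}=\frac1\pi\int_{-\infty}^\infty dx\,\frac{\sin(m_Nx\tau)}{x-x_0+i0}.
\]
The leading term of the shadowing correction is therefore
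\[
\delta\A_T=\frac{2\pi i\,\alpha_{em}e_q^2}{m_N\nu}\int dx\,\frac{\delta H^{(+)}(x,\xi,\vec\Delta)}{x-x_0+i0},
\]
where
\begin{equation}
\delta H^{(+)}(x,\xi,\vec\Delta)=-\frac{N_cm_N}{2\pi^3}\int d^2b\,e^{i\vec\Delta\cdot\vec b}\int\limits_{z_1<z_2}dz_1dz_2\,
e^{im_N\xi(z_1+z_2)}\,\frac{\sin(m_Nx\tau)}\tau\,S(z_1,z_2)
\label{GPD}
\end{equation}
is understood as a distribution in $x$. This is the leading order handbag formula. It identifies (\ref{GPD}) as the shadowing correction to the charge-even quark GPD, normalized to $q+\bar q$ in the forward limit. One expression covers both $|x|>\xi$ and $|x|<\xi$. Like the dipole model itself, it is meant for $|x|,\xi\ll1$.

\section{Accuracy of the oscillator approximation}
\label{sec:osc}

The argument with $\Theta$ applies equally on the real $s$ axis, so $S=\int_0^\infty\sub{\beta(s)}\,ds/s$. For real $s>0$, Eq.~(\ref{schr}) describes diffusion with absorption. Let $B(u)$ be the standard Brownian bridge on $[0,1]$, let $\E_j$ denote its average in $j$ dimensions, and put
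\[
I=\frac12\int_{z_1}^{z_2}d\zeta\,\rho(\zeta)\,\sigma\bigl(\sqrt{2s}\,|B(u)|\bigr).
\]
By the Feynman--Kac formula, the first average in (\ref{me}) is $\E_2e^{-I}$. The second matrix element involves only functions of the form $r_x\,g(r)$. On them the Laplacian acts as $g''+3g'/r$, the radial Laplacian in four dimensions. The initial gradient becomes a point source there, and the final gradient selects $g(0)$. The second average in (\ref{me}) is therefore $\E_4e^{-I}$. Subtracting the terms linear in $\rho$, we get
\begin{equation}
S=\int_0^\infty\frac{ds}{s^2}\,e^{-sm^2}\left(\E_4+sm^2\E_2\right)\left[e^{-I}-1+I\right].
\label{bridge}
\end{equation}

Let $m>0$, and let $S_{osc}$ be (\ref{bridge}) with $\sigma$ replaced by $Cr^2$. This replaces $I$ by $I_{osc}=sC\int d\zeta\,\rho\,|B|^2\ge I$. The function $e^{-I}-1+I$ is nonnegative and increasing, so $0\le S\le S_{osc}$.

The linear terms contribute to $S_{osc}-S$ an amount $\Xi$ that involves only one kick. With $V=-Z=u\bar uk^2$,
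\begin{equation}
\Xi=\frac12\int d\zeta\,\rho\int dW\int_0^\infty\frac{ds}s\left[\beta(s)+(2+sm^2)Ve^{-sm^2}\right]
=\int_{z_1}^{z_2}d\zeta\,\rho\int dW\,u\bar uk^2\ln\left(1+\frac{u\bar uk^2}{m^2}\right),
\end{equation}
where we used the small-$s$ form of $\Theta$. What is left is
\begin{equation}
S-S_{osc}+\Xi=\int_0^\infty\frac{ds}{s^2}\,e^{-sm^2}\left(\E_4+sm^2\E_2\right)\left[e^{-I}-e^{-I_{osc}}\right]\ge0 .
\label{rem}
\end{equation}

This remainder is bounded independently of the nucleus. Put $k_4^2=\int dW\,k^4/\int dW\,k^2$. The inequality $1-J_0(x)\ge x^2/4-x^4/64$ gives $\sigma\ge Cr^2(1-k_4^2r^2/16)$. For each path, therefore,
\[
I\ge I_{osc}\left(1-\frac s{s_0}\right),\qquad s_0=\frac8{k_4^2\max|B|^2}.
\]
For $s<s_0/2$ the square bracket in (\ref{rem}) is at most $(s/s_0)I_{osc}e^{-I_{osc}/2}$. Since $I_{osc}$ is linear in $s$, its integral with $ds/s^2$ is at most $2/s_0$. For $s>s_0/2$ the bracket is at most one, which gives another $2/s_0$. Each component of the bridge has mean squared maximum modulus $\pi^2/12$ \cite{BPY}, and $sm^2e^{-sm^2}\le1/e$. So (\ref{rem}) is at most $(4+2/e)\pi^2k_4^2/24<2k_4^2$. Thus, for every density profile and all $z_1<z_2$,
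\begin{equation}
\max\left(0,\ \Xi-2k_4^2\right)\ \le\ S_{osc}-S\ \le\ \Xi .
\label{oscbound}
\end{equation}

With $C$ taken from small dipoles, the oscillator always overestimates $S$. The excess grows linearly with the amount of matter. It also diverges logarithmically as $m\to0$, while $S$ stays finite. Once the one-nucleon term $\Xi$ is subtracted, the error no longer grows with the thickness. In this sense the approximation is justified for heavy nuclei.

The corrected approximation has a closed form when $m=0$ and the interval lies in matter of constant density. It equals $\int ds\,s^{-2}\,\E_4[e^{-I_{osc}}-1+I]$, and the same bound on the remainder holds. Here $\E_4e^{-I_{osc}}=(\omega/\sinh\omega)^2$ \cite{BPY}, with $\omega^2=sQ_s^2$ and $Q_s^2=2C\rho\tau$. We insert a factor $s^\epsilon$ with $0<\epsilon<1$ and use
\begin{align*}
\int_0^\infty ds\,s^{\epsilon-2}\left[\frac{\omega^2}{\sinh^2\omega}-1\right]&=8Q_s^2\,(4Q_s^2)^{-\epsilon}\,\Gamma(2\epsilon)\,\zeta_R(2\epsilon-1),\\
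\int_0^\infty ds\,s^{\epsilon-2}\,\E_4I&=\frac{\rho\tau}2\left[\Gamma(\epsilon)-\Gamma(\epsilon-1)\right]\int_0^1du\int dW\,(u\bar uk^2)^{1-\epsilon},
\end{align*}
where $\Gamma$ and $\zeta_R$ are the Euler and Riemann functions. The poles at $\epsilon=0$ cancel. With $\int_0^1du\,u\bar u\ln(u\bar u)=-5/18$ we find
\begin{equation}
S=\frac{Q_s^2}3\left[\ln\frac{4Q_s^2}{k_*^2}+\gamma_E+\frac{13}6+24\,\zeta_R'(-1)\right]+\delta S,\qquad 0\le\delta S\le2k_4^2 .
\label{thick}
\end{equation}

\section{Results}
\label{sec:results}

Consider the ratio $R_T$ of the coherent cross section for transverse photons to its value in the impulse approximation, for massless quarks. Let
\[
F_A=\int d^2b\,dz\,\rho\,e^{i\vec\Delta\cdot\vec b+i(\kappa_1+\kappa_2)z}
\]
be the nuclear form factor. Away from its zeros, Eqs.~(\ref{ANLT}) and (\ref{main}) give
\begin{equation}
R_T=\left|1-\frac{\ell(\kappa_1,\kappa_2,\vec\Delta)}{L(Q^2,M^2)}\right|^2+O\!\left(\frac1\nu\right),\qquad
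\ell=\frac{i}{8C\nu fF_A}\int d^2b\,e^{i\vec\Delta\cdot\vec b}\,\hat S .
\label{ratio}
\end{equation}
The product $\nu f$ depends only on $\kappa_{1,2}$, so $\ell$ obeys Bjorken scaling, whereas $L=\ln\nu+\mathrm{const}$. Quark shadowing of the transverse cross section therefore fades only logarithmically with the hard scale. For longitudinal photons it is suppressed by a power, by (\ref{reduced}).

For a spherical nucleus $S(z_1,z_2)=S(-z_2,-z_1)$, because (\ref{VZ}) is invariant under $u_i\to1-u_i$. Exchanging $Q$ and $M$ then turns $\hat S$ into $\hat S^*$, and by (\ref{f}) it turns $f$ into $-f^*$. Hence
\begin{equation}
\ell(\kappa_2,\kappa_1,\vec\Delta)=\ell(\kappa_1,\kappa_2,\vec\Delta)^* .
\end{equation}
The variables $M^2/\nu$ and $Q^2/\nu$ thus control the onset of shadowing on an equal footing. A small $x_B$ alone does not justify the frozen approximation.

These statements are exact within the model (\ref{model}), which contains the $\bar qq$ component of the photon with perturbative vertices. We have not improved the evaluation of gluon shadowing. A given suppression factor $R_g(b)$, such as that of \cite{KSS}, enters the nuclear amplitudes through $\rho\to R_g\rho$. Condition (\ref{sigma}) requires a perturbative tail of the gluon density to be cut at some fixed momentum. As in any partonic treatment, $M$ should lie away from the vector meson resonances.

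To conclude, we have solved the dipole model for coherent nuclear DDVCS without the frozen or oscillator approximations, keeping the phases of both photons. At leading twist all rescatterings are contained in the single function (\ref{S}). It fixes the quark shadowing correction to the amplitude and to the sea quark GPD at any coherence length, in terms of the dipole cross section and the nuclear density alone.

\begin{thebibliography}{99}
\bibitem{GV} M.~Guidal and M.~Vanderhaeghen, Phys. Rev. Lett. \textbf{90}, 012001 (2003).
\bibitem{BM} A.~V.~Belitsky and D.~M\"uller, Phys. Rev. Lett. \textbf{90}, 022001 (2003).
\bibitem{CLAS} J.~S.~Alvarado \emph{et al.}, arXiv:2605.11690.
\bibitem{KSS} B.~Z.~Kopeliovich, I.~Schmidt and M.~Siddikov, arXiv:1005.4621.
\bibitem{KRT} B.~Z.~Kopeliovich, J.~Raufeisen and A.~V.~Tarasov, Phys. Lett. B \textbf{440}, 151 (1998), hep-ph/9807211.
\bibitem{Zakharov} B.~G.~Zakharov, Phys. Atom. Nucl. \textbf{61}, 838 (1998), hep-ph/9807540.
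\bibitem{Nemchik} J.~Nemchik, Phys. Rev. C \textbf{68}, 035206 (2003), hep-ph/0301043.
\bibitem{KN} M.~Krelina and J.~Nemchik, arXiv:2003.04156.
\bibitem{GGS} K.~Goeke, V.~Guzey and M.~Siddikov, Phys. Rev. C \textbf{79}, 035210 (2009), arXiv:0901.4711.
\bibitem{FGS} L.~Frankfurt, V.~Guzey and M.~Strikman, Phys. Rept. \textbf{512}, 255 (2012), arXiv:1106.2091.
\bibitem{HXY} Y.~Hatta, B.-W.~Xiao and F.~Yuan, Phys. Rev. D \textbf{95}, 114026 (2017).
\bibitem{Kovchegov} Yu.~V.~Kovchegov, M.~G.~Santiago and H.~Sun, arXiv:2512.10086.
\bibitem{BMT} R.~Boussarie and Y.~Mehtar-Tani, JHEP \textbf{10}, 056 (2024), arXiv:2309.16576.
\bibitem{Terry} J.~Terry, I.~Vitev, W.~Ke and S.~Bhattacharya, arXiv:2612.45394.
\bibitem{BDMPS} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e and D.~Schiff, Nucl. Phys. B \textbf{478}, 577 (1996), hep-ph/9604327.
\bibitem{Calvo} M.~Rodr\'{\i}guez Calvo, arXiv:2611.11606.
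\bibitem{Kibble} L.~S.~Brown and T.~W.~B.~Kibble, Phys. Rev. \textbf{133}, A705 (1964).
\bibitem{MW} L.~Motyka and G.~Watt, Phys. Rev. D \textbf{78}, 014023 (2008).
\bibitem{SSS} W.~Sch\"afer, G.~\'Slipek and A.~Szczurek, arXiv:1003.0610.
\bibitem{GBW} K.~Golec-Biernat and M.~W\"usthoff, Phys. Rev. D \textbf{59}, 014017 (1998).
\bibitem{BGP} J.~Bartels, K.~Golec-Biernat and K.~Peters, Eur. Phys. J. C \textbf{17}, 121 (2000).
\bibitem{Mueller} A.~H.~Mueller, Nucl. Phys. B \textbf{558}, 285 (1999).
\bibitem{NSZZ} N.~N.~Nikolaev, W.~Sch\"afer, B.~G.~Zakharov and V.~R.~Zoller, JETP Lett. \textbf{76}, 195 (2002).
\bibitem{KP} B.~Z.~Kopeliovich and B.~Povh, Phys. Lett. B \textbf{367}, 329 (1996).
\bibitem{Musk} N.~I.~Muskhelishvili, \emph{Singular Integral Equations} (Noordhoff, Groningen, 1953).
\bibitem{BPY} P.~Biane, J.~Pitman and M.~Yor, Bull. Amer. Math. Soc. \textbf{38}, 435 (2001).
\end{thebibliography}

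\end{document}
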